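# A Sharp Freezing Threshold for Syntax Dynamics with Inferred and Residual Interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

When can a language keep its syntactic identity and yet go on changing? Simulations by Yarahmadi and Treves, with 94 syntactic parameters, suggest that this requires inferred symmetric weights and random asymmetric weights of similar strength. We prove that in large networks the condition is different, and sharp. Let $\zeta$ be the relative strength of the inferred weights, and consider one of their steady states, with margin $\kappa$. Its freezing threshold is $\zeta_c=\kappa^{-1}\sqrt{\ln N/N}$, where $N$ is the number of parameters. If $(\zeta/\zeta_c)^2\to\gamma>1$, the network freezes in a bounded number of time steps. If $0<\gamma<1$, it stays forever within $o(N)$ of that state, while about $N^{1-\gamma}$ parameters change per step and two copies of a language separate by as many. Without implications, or with them under a further condition on the margins, change persists for at least $\exp(N^{1-\gamma-o(1)})$ steps.

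## 1 Introduction and objective

How can the same interactions hold a grammar in place and also make it diversify? Yarahmadi and Treves [1], extending [2], study a network of syntactic parameters linked by implications. Its couplings have two parts: symmetric weights inferred from the PCM database [3], and random residual weights. With fully asymmetric residual weights, their simulations show loss of memory at $\zeta=0.3$ and collapse onto a few steady states at $\zeta=1$. They propose that plausible dynamics may lie in between, where the two parts roughly balance. This leaves open whether memory and change really coexist, for how long, and what fixes the end of the range.

Related questions have been asked of attractor neural networks. Parisi [4] argued that asymmetry produces persistent change, and Crisanti and Sompolinsky [5] developed a mean-field theory of it. The closest precedent is due to Derrida, Gardner and Zippelius [6]. In an extremely diluted network at fixed signal-to-noise ratio, they showed that two configurations can remember the same pattern without becoming identical. Microscopic instability is also analysed in [7], mean numbers of fixed points of asymmetric Hopfield networks are computed in [8], and attractors of purely random networks are studied in [9]. For symmetric Hebbian networks, rigorous results cover exact stability of patterns, which needs a signal-to-noise ratio $\sqrt{2\ln N}$ [10], and convergence to states near them [11].

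The key idea here is to ask whether changes reproduce themselves. Heuristically, changing $k$ parameters moves the other fields by $\sqrt{k/N}$. If fields have density $\rho$ at zero, this triggers $\rho\sqrt{Nk}$ further changes. The activity should then settle at $N\rho^2$, and stop when that number is below one. A formal extrapolation of [6] suggests the same scale. Our aim is to prove this picture for the dense, quenched model of [1], with its implications and update rule, and to control it for very long times. We know of no earlier proof of the resulting threshold, even for a single Hebbian pattern. No simulations are used.

## 2 Modelling Methods

### 2.1 Implications and updating

There are $N$ parameters $S_i\in\{-1,0,1\}$, arranged in levels. Whether a parameter is *defined* is an arbitrary Boolean function of the values of its parents, which lie in higher levels. The top level consists of the *free* parameters, which are always defined. A configuration is *admissible* if its nonzero entries are exactly the defined parameters.

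A time step, or *sweep*, visits the levels from the top, each in a fresh uniformly random order. An undefined parameter is set to $0$, and a defined one to

$$S_i=\operatorname{sign}\Big(\sum_{j\ne i}J_{ij}S_j+\theta_i\Big).$$

We write $S(t)$ for the configuration after $t$ sweeps, and $d$ for Hamming distance. A *steady state* is an admissible configuration in which each defined parameter has the sign of its field. A sweep leaves a configuration unchanged exactly when it is steady.

### 2.2 Couplings

Two distinct parameters are *coupled*, written $i\sim j$, if some language in the database defines both. Following [1],

$$J_{ij}=w_{ij}+W_{ij}/\zeta\quad(i\sim j),\qquad J_{ij}=0\quad\text{otherwise}.$$

The $w_{ij}$ are the inferred weights. We take the asymmetry angle $\phi=45^\circ$, the reference value of [1]. The residual weights $W_{ij}$, over ordered pairs, are then independent standard Gaussians.

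We let $N\to\infty$ under the following condition, with $K$ a constant.

**(C1)** There are at most $K$ levels, and each parameter has at most $K$ descendants. At least $N/K$ parameters are free, and they are coupled to all others. Also $|w_{ij}|,|\theta_i|\le K$.

The regularized log-odds weights and thresholds of [1], inferred from $P$ languages, are bounded by $\ln(2P+1)$. The last requirement therefore holds for any fixed number of languages.

### 2.3 Margins

Let $\xi$ be an admissible configuration, and let $n_i$ count the $j\sim i$ with $\xi_j\ne0$. The *margin* of a parameter defined in $\xi$ is

$$\kappa_i=\frac{\xi_i\big(\sum_{j\sim i}w_{ij}\xi_j+\theta_i\big)}{\sqrt{Nn_i}}.$$

We consider steady states of the inferred network with a positive least margin.

**(C2)** For a constant $\kappa>0$, all defined parameters have $\kappa_i\ge\kappa-o(1)$. Some level contains a set $\Sigma$ of at least $N/K$ defined, mutually coupled parameters with $\kappa_i\le\kappa+o(1)$.

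Nothing is assumed about the fields of undefined parameters.

For an example, take many disjoint copies of any finite table of parameters and implications, each parameter being defined in some language. Infer the weights from the enlarged table. Any admissible $\xi$ that is the same in all copies and has positive limiting margins satisfies (C2). A single fully defined language gives the Hebbian weights $w_{ij}=\frac12\xi_i\xi_j\ln5$, with $\kappa=\frac12\ln 5$.

## 3 Results

Set

$$\zeta_c=\frac1\kappa\sqrt{\frac{\ln N}{N}},\qquad (\zeta/\zeta_c)^2\to\gamma\in(0,\infty).$$

"With high probability" (w.h.p.) means with probability tending to one, over the residual weights and the update orders. Initial configurations are admissible and deterministic. A second trajectory $\tilde S$ has the same weights as $S$ and independent orders.

### 3.1 The freezing threshold

**Theorem 1.** *Assume (C1) and (C2), and fix $\varepsilon>0$. Let $S(0)$ and $\tilde S(0)$ be within $o(N)$ of $\xi$.*

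*(a) For every $\gamma>0$, w.h.p. the following holds simultaneously for all $t\ge1$:*
$$d(S(t),\xi)\le N^{\max(1-\gamma/2,\,0)+\varepsilon}.$$

*(b) If $\gamma>1$ and $t$ is a fixed integer with $2^{t-1}>\gamma/(\gamma-1)$, then w.h.p. $S(t)$ is steady and equals $\tilde S(t)$.*

*(c) If $\gamma<1$ and $S(0)=\tilde S(0)=\xi$, then for each fixed $t\ge2$, w.h.p. both $d(S(t),S(t-1))$ and $d(S(t),\tilde S(t))$ lie in*
$$\big[\,N^{1-\gamma-\varepsilon},\ N^{1-\gamma+\gamma2^{1-t}+\varepsilon}\,\big].$$

The proof is in Apps. A–C. The two distances in (c) are the observables of [1]: the number of changes at a late time step, and the distance between trajectories from the same language. Their exponent tends to $1-\gamma$ geometrically in $t$.

Freezing does not require $\xi$ itself to be stable. For $1<\gamma<2$, each member of $\Sigma$ is independently unstable at $\xi$ with probability $N^{-\gamma/2+o(1)}$. So w.h.p. $\xi$ is not steady, and the network freezes in a nearby state. The critical signal-to-noise ratio is $\sqrt{\ln N}$, below the value $\sqrt{2\ln N}$ for exact stability.

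### 3.2 Multiplicity and variability

Consider finitely many inferred steady states, with margins $\kappa^{(1)},\kappa^{(2)},\dots$ and mutual distances of order $N$. Put $\zeta=\lambda\sqrt{\ln N/N}$ with $\lambda>0$ fixed. By (a), trajectories started near different states stay apart forever.

Each state has its own threshold. If $\lambda\kappa^{(m)}>1$, any two prescribed nearby languages collapse onto the same steady state, as related languages do at large $\zeta$ in [1]. If $\lambda\kappa^{(m)}<1$, copies of that state keep changing and become distinct. Frozen and changing families can therefore coexist in one network.

### 3.3 How long change lasts

Theorem 1(c) concerns fixed times. For long times we need a condition on every level.

**(C3)** For a constant $\kappa'\ge\kappa$, each level $\ell$ contains a set $\Sigma_\ell$ of at least $N/K$ parameters that are defined in $\xi$, are coupled to all other parameters, and have $\kappa_i\le\kappa'+o(1)$.

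**Theorem 2.** *Assume (C1)–(C3), put $\gamma'=\gamma(\kappa'/\kappa)^2$, and suppose $6\gamma'-5\gamma<1$. Start at $\xi$ and fix $\varepsilon>0$. Then w.h.p. no steady state is reached within*
$$\exp\big(N^{1+\gamma-2\gamma'-\varepsilon}\big)$$
*sweeps. Moreover, w.h.p. every sweep after some fixed time changes at most $N^{1-\gamma+\varepsilon}$ parameters.*

If $\kappa'=\kappa$, this covers the whole range $0<\gamma<1$, with lifetime at least $\exp(N^{1-\gamma-\varepsilon})$. That is automatic without implications, and it also holds in the Hebbian example when every level has size of order $N$. The proof, in App. D, allows steady states to exist near $\xi$ and shows that they repel the dynamics.

### 3.4 The balance between the two components

Both components are needed. Without residual weights, $\xi$ never changes. At the other extreme, suppose $\zeta\sqrt N\to0$. In the first sweep, each field involves a row of $W$ not yet used, so its sign is conditionally unbiased up to $o(1)$. A fraction $\frac12+o(1)$ of the free parameters then change at once.

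Similar strength is not needed. For any finite $\gamma$, the Frobenius norm of $w$ relative to that of $W/\zeta$ is $O(\zeta)\to0$. The asymmetry angle $\tilde\phi$ of the full couplings thus tends to $45^\circ$ on both sides of the threshold, and cannot determine the phase. This is consistent with the observation in [1] of freezing at $\tilde\phi>30^\circ$.

## 4 Discussion

The coexistence proposed in [1] occurs throughout the range $0<\gamma<1$. The inferred weights keep a language near its family, and the residual weights sustain change on a scale $N^{1-\gamma}$. The end of this range is set by the least margin, which can be computed from a database without running the perturbed dynamics.

For $N=94$ the formula reads $\zeta_c\approx0.22/\kappa$. The range $0.3<\zeta<1$ of [1] would correspond to margins between about $0.22$ and $0.73$. We have not computed the PCM margins, and the theorems are asymptotic, so this is a comparison to be tested.

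Several limitations remain. The proofs use the independence of the rows of $W$, and hence $\phi=45^\circ$. They exclude parameters whose number of descendants grows with $N$. The lower bounds are proved for trajectories starting at $\xi$ itself. The critical case $\gamma=1$, and long times without (C3), are left open.

## Appendices

### A. Notation and basic estimates

Constants $c,C>0$ may depend on the fixed data and on the fixed number of sweeps considered. We write $a\lesssim b$ for $a\le N^{o(1)}b$, with a deterministic $o(1)$ that is uniform over indices and configurations. For random $a$ this is required w.h.p. By Markov's inequality, $\mathbb Ea\lesssim b$ implies $a\lesssim b$ for $a\ge0$. Put

$$\rho=N^{-\gamma/2},\qquad R=N\rho,\qquad A=N\rho^2,\qquad u_k=(\ln N)^3\sqrt{k/N}.$$

**Implications.** Induction over levels gives two facts.

- **(I1)** If two admissible configurations differ at $j$, then $j$ or an ancestor is a *reversal*: it is nonzero in both, with opposite signs.
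- **(I2)** Let $Y$ be admissible. If an update sets $j$ to a value other than $Y_j$, then in that sweep some $p$ with $Y_p\ne0$, equal to $j$ or an ancestor of $j$, received a field of sign $-Y_p$.

**Fields.** Multiplied by $\zeta/\sqrt N$, the field on $i$ becomes $h_i(X)=\mu_i(X)+G_i\cdot X$. Here $\mu_i$ is the inferred part, and $G_{ij}=W_{ij}/\sqrt N$ for $i\sim j$, with $G_{ij}=0$ otherwise. Note that $h_i$ does not depend on $X_i$. If $X$ and $Y$ differ at $k$ coordinates coupled to $i$, then

$$|\mu_i(X)-\mu_i(Y)|\le C\sqrt{\ln N}\;k/N. \tag{1}$$

Choose $\delta_N\to0$ so that $\delta_NN$ exceeds the initial distances from $\xi$ by at least $N/\ln N$. Call $X$ *near* if $d(X,\xi)\le\delta_NN$. For near $X$, the field $h_i(X)$ is Gaussian with variance $\sigma_i(X)^2\in[c,1]$, so its density is at most $C$. If also $\xi_i\neq0$, then

$$\xi_i\mu_i(X)/\sigma_i(X)=(\kappa_i/\kappa+o(1))\sqrt{\gamma\ln N}. \tag{2}$$

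In that case $\mathbb P(\xi_ih_i(X)\le1)\lesssim\rho$, and the density of $h_i(X)$ on $[-1,1]$ is $\lesssim\rho$.

**Queries.** Fix the update orders. A *query* of $i$ at $X$ has the *answer* $\operatorname{sign}h_i(X)$. A *run* is a sequence of queries, each determined by earlier answers, in which every parameter is queried at most a fixed number $Q$ of times. Finitely many sweeps of one or two trajectories form a run. Undefined parameters are queried too, and their answers are ignored. We abort a run if it reaches a configuration that is not near.

**Lemma 1.** *(i) Given the answers so far, the rows of $G$ are independent. Each is conditioned only on its own answers, with the queried configurations treated as constants.*

*(ii) Let $I$ be a set of parameters. For $i\in I$, let $E_i$ be an event determined by $G_i$ and the list of configurations at which $i$ is queried. If $\mathbb P(E_i)\le p_i$ for every deterministic list of near configurations, then $\mathbb P(\bigcap_{I}E_i)\le2^{Q|I|}\prod_Ip_i$.*

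*Proof.* Prescribing the answers prescribes the queries, so the resulting event is an intersection of events on single rows. This gives (i). For (ii), fix the rows outside $I$, and impose one of the $2^{Q|I|}$ possible lists of answers for $I$. All queries are now determined independently of the rows in $I$. Sum over the lists. ∎

We use three terms for parameters in a run.

- A parameter *departs* if $\xi_i\ne0$ and one of its answers is $-\xi_i$.
- It is *exposed* if $\xi_i\ne0$ or one of its ancestors departs. By (I2), an update can make only exposed parameters nonzero.
- It is *$k$-critical* if $|h_i(X)|\le u_k$ at one of its queries, or if its fields at two queries within distance $k$ differ by more than $u_k$. Opposite answers to two queries within distance $k$ make it $k$-critical.

**Lemma 2.** *The expected number of departing parameters is $\lesssim R$. For $1\le k\le N^{1-c}$, the expected number of exposed $k$-critical parameters is $\lesssim\sqrt{Ak}$.*

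*Proof.* Take a deterministic list of near queries. By (1) and a Gaussian tail bound, two fields at distance at most $k$ differ by more than $u_k$ with probability $N^{-\omega(1)}$. With (2), this gives

$$\mathbb P(i\text{ departs})\lesssim\rho,\qquad
\mathbb P(i\text{ is }k\text{-critical})\lesssim
\begin{cases}\rho\sqrt{k/N},&\xi_i\ne0,\\ \sqrt{k/N},&\xi_i=0.\end{cases}\tag{3}$$

Apply Lemma 1(ii) to one row when $\xi_i\ne0$. When $\xi_i=0$, apply it to the rows of $i$ and of a departing ancestor. There are at most $KN$ ancestor–descendant pairs, and $N\rho\sqrt{k/N}=\sqrt{Ak}$. ∎

By (I2), each configuration in the sweeps of a run differs from $\xi$ only at initial differences, departing parameters and their descendants. Hence w.h.p. the run is not aborted, and $d(S(t),\xi)\lesssim R$ for each fixed $t\ge1$.

**Lemma 3.** *W.h.p. the following hold for all $1\le k\le N$ and all configurations $Y$.*

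*(i) Let $X^0,X^1,\dots$ be a path of at most $2k$ single-coordinate changes, staying within $k$ of $Y$. At most $k/\ln N$ parameters have $\max_s|h_i(X^s)-h_i(Y)|>u_k$.*

*(ii) Suppose $Y$ is admissible and at most $k/\ln N$ of its defined parameters have $Y_ih_i(Y)\le u_k$. Then a trajectory that is within $k/2$ of $Y$ at the start of a sweep stays within $k$ of $Y$ forever, whatever the orders.*

*Proof.* W.h.p., for all $k$, every submatrix of $G$ with at most $2k$ rows and $2k$ columns has norm at most $C\sqrt{k\ln N/N}$. This follows from a union bound over the submatrices and over $\frac14$-nets of their unit spheres, since each bilinear form is Gaussian with variance at most $1/N$.

For (i), we use the Rademacher–Menshov dyadic decomposition. Each $X^s-Y$ is the sum of $X^0-Y$ and $O(\ln N)$ dyadic blocks of increments. At each scale, the squared norms of the blocks sum to $O(k)$. For any set $I$ of at most $2k$ rows, Cauchy–Schwarz gives

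$$\sum_{i\in I}\max_s|G_i\cdot(X^s-Y)|^2\le C\,k^2(\ln N)^3/N.$$

By (1), a set of $\lceil k/\ln N\rceil$ violating rows would contribute at least $k^2(\ln N)^5/(4N)$. This is a contradiction.

For (ii), follow a sweep up to and including the first update, if any, that leaves the ball of radius $k$. The queried configurations lie on a path as in (i). So at most $2k/\ln N$ parameters defined in $Y$ answer against $Y$. By (I2), at most $2(K+1)k/\ln N<k/2$ updated parameters differ from $Y$. The sweep therefore cannot leave the ball, and it ends within $k/2$ of $Y$. Iterate. ∎

### B. Confinement and freezing

For Theorem 1(a), take $\varepsilon$ small and $k=N^{\max(1-\gamma/2,0)+\varepsilon}$, so that $u_k<1$. Only $\lesssim R$ defined parameters have $\xi_ih_i(\xi)\le1$, and $d(S(1),\xi)\lesssim R$. Lemma 3(ii) with $Y=\xi$ gives the claim.

Next put $b_t=N^{1-\gamma+\gamma2^{1-t}}$, so that $b_2=R$ and $b_t=\sqrt{Ab_{t-1}}$. We claim that, for fixed $t\ge2$,

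$$d(S(t),S(t-1)),\quad d(\tilde S(t),\tilde S(t-1)),\quad d(S(t),\tilde S(t))\ \lesssim\ b_t. \tag{4}$$

For $t=2$, all the configurations involved are within $\lesssim R$ of $\xi$.

Assume (4) at $t-1$. If $b_{t-1}<1$, the three distances vanish w.h.p., and they then vanish forever. Otherwise put $k=b_{t-1}N^\eta$, with $\eta>0$ small. Until more than $k$ changes have occurred in sweep $t$, each query is within $2k$ of the same parameter's query in sweep $t-1$. Each reversal up to then is therefore exposed and $2k$-critical.

By Lemma 2 and (I1), the number of changes up to then is $\lesssim\sqrt{Ak}$. Since $k\ge AN^\eta$, this is $o(k)$. So w.h.p. the count never exceeds $k$, and the whole sweep has $\lesssim b_tN^{\eta/2}$ changes. As $\eta$ is arbitrary, the first two bounds in (4) follow.

By the triangle inequality, the two queries of a parameter in sweep $t$ of $S$ and of $\tilde S$ are now within $\lesssim b_{t-1}$ of each other. Lemma 2 and (I1) give the third bound.

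This proves the upper bounds in Theorem 1(c). It also proves (b), whose hypothesis says that the exponent of $b_t$ is negative. ∎

### C. Persistent change

We use two inequalities for centred jointly Gaussian variables $y_s$. If all covariances are nonnegative, then $\mathbb P(y_s\ge a_s\ \forall s)\ge\prod_s\mathbb P(y_s\ge a_s)$ (Slepian [12]). For any covariances, $\mathbb P(|y_s|\le a_s\ \forall s)\ge\prod_s\mathbb P(|y_s|\le a_s)$ (Šidák [13]).

Given configurations $X,X^1,\dots,X^n$, call a coordinate $j$ *mixed* if $X^s_j-X_j$ takes both signs as $s$ varies. This requires $X_j=0$ and $n\ge2$.

**Lemma 4.** *Let $\xi_i\ne0$ and $\kappa_i\le\kappa'+o(1)$, and put $\rho'=N^{-\gamma(\kappa'/\kappa)^2/2}$. Let $X,X^1,\dots,X^n$ be deterministic and within $N^{1-c}$ of $\xi$, with $n$ bounded. Suppose that each $X^s$ differs from $X$ in at least $f$ unmixed coordinates coupled to $i$, where $1\le f\le N$, and that $\lesssim f$ coordinates are mixed. Then*

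$$\mathbb P\big(\xi_ih_i(X^s)>0\ \forall s,\ \ \xi_ih_i(X)<0\big)\gtrsim\rho'\sqrt{f/N}.$$

*Proof.* Let $f_s\ge f$ count the unmixed coordinates coupled to $i$ at which $X^s\ne X$. Put $x=\sqrt{f/N}$ and $x_s=\sqrt{f_s/N}$. Split $\xi_iG_i\cdot(X^s-X)=y_s+y_s'$ into its unmixed and mixed parts. The two families are independent.

The $y_s$ have nonnegative covariances and standard deviations at least $x_s$. So $y_s\ge3x_s$ for all $s$ with probability at least $c$. The $y'_s$ have standard deviations $\lesssim x$, so $|y_s'|\le x$ for all $s$ with probability $\gtrsim1$. By (1), $|\mu_i(X^s)-\mu_i(X)|\lesssim x_s^2$, which is $o(x_s)$. Thus, with probability $\gtrsim1$,

$$\xi_i\big(h_i(X^s)-h_i(X)\big)\ge x\quad\text{for all }s. \tag{5}$$

Let $Z$ be the set of coordinates where all these configurations agree with $\xi$. Event (5) involves only entries of $G_i$ outside $Z$. Those entries contribute at most $1$ in modulus to $G_i\cdot X$, except with probability $N^{-\omega(1)}$. The entries in $Z$ contribute an independent Gaussian of variance $\sigma_i(X)^2-o(1)$. By (2), the conditional probability of $-x<\xi_ih_i(X)<0$ is $\gtrsim\rho'x$. Together with (5), this implies the stated event. ∎

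Now let $\gamma<1$, and start both trajectories at $\xi$. Run them alternately for $T$ sweeps each, with $T$ fixed: sweep 1 of $S$, sweep 1 of $\tilde S$, sweep 2 of $S$, and so on. W.h.p. all configurations stay within a deterministic distance $R_1\lesssim R$ of $\xi$.

**Few coordinates are mixed.** Compare a query of $i$ with its earlier queries. A mixed coordinate $j$ needs two earlier queries, so the present one is in sweep 2 or later of its trajectory. Hence $j$ has been set to $0$ by an update, and has also taken both values $\pm1$. We count all parameters with this property.

If $\xi_j\ne0$, then $j$ and one of its ancestors both depart. By (3) and Lemma 1(ii), this has probability $\lesssim\rho^2$ for each pair.

If $\xi_j=0$, then $j$ has given opposite answers, so it is $2R_1$-critical. This contributes a factor $\lesssim\sqrt{R/N}=\rho^{1/2}$. Also, $j$ is defined at the end of one sweep and undefined at the end of another. By (I1), some ancestor $p$ is exposed and $2R_1$-critical. This contributes a factor $\lesssim\rho^{3/2}$, using a departing ancestor of $p$ if $\xi_p=0$. The rows involved are distinct, so Lemma 1(ii) again gives $\lesssim\rho^2$.

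There are $O(N)$ such pairs and triples. So w.h.p. $\lesssim N\rho^2=A$ coordinates are ever mixed.

**Two groups drive each other.** Generate the orders by independent uniform time stamps in $[0,1]$. Let $\Gamma_1$ consist of the members of $\Sigma$ whose stamps are below $\frac12$ in all $T$ sweeps of $S$, and above $\frac12$ in all those of $\tilde S$. Define $\Gamma_2$ with the opposite inequalities. W.h.p. both groups have at least $cN$ members. Fix such orders.

Call the updates of one group in one sweep a *visit*, and regard the initial state as left by a visit at time zero. A member of $\Gamma_1$ queried in sweep $t$ of $S$ sees $\Gamma_2$ as left by sweep $t-1$ of $S$. In sweep $t$ of $\tilde S$, it sees $\Gamma_2$ as left by sweep $t$ of $\tilde S$. The situation for $\Gamma_2$ is symmetric. Thus different queries of a parameter see the other group as left by different visits.

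Call an update of $j$ *fresh* if it sets $j$ to $-\xi_j$, while all earlier updates of $j$, in both trajectories, set it to $\xi_j$. We show by induction that every visit after time zero contains $\gtrsim A$ fresh updates.

The states left by two visits to a group have opposite nonzero values at each fresh update of the later visit. These coordinates are unmixed whenever one of the two states is the one currently seen, and they are coupled to the other group. By induction, Lemma 4 therefore applies to the queries of the current visit, with $\kappa'=\kappa$ and $f=AN^{-o(1)}$.

All but $\lesssim R=o(N)$ members of the current group have neither departed nor had an ancestor depart. For each of these, the answer $-\xi_i$ is a fresh update. By Lemma 1(i), its conditional probability given the past is at least the joint probability in Lemma 4, hence $\gtrsim\rho\sqrt{A/N}=\rho^2$.

The hypotheses just used are determined by the past and hold throughout w.h.p. Outside that failure event, the number of fresh updates dominates a binomial variable with $cN$ trials and success probability $\gtrsim\rho^2$. Since $A\to\infty$ polynomially, Chernoff's bound completes the induction.

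A fresh update in sweep $t$ of $S$ makes $S(t)$ differ from $S(t-1)$. One in sweep $t$ of $\tilde S$ makes $\tilde S(t)$ differ from $S(t)$. This completes the proof of Theorem 1. ∎

We record one extension. Append to the run a query of every parameter at $Y=S(T)$. The members of $\Gamma_1$ then see a state of $\Gamma_2$ left by a visit they have not seen before. The same argument gives

$$\#\{i:Y_i\ne0,\ Y_ih_i(Y)<0\}\gtrsim A. \tag{6}$$

### D. Repulsion from steady states

The hypothesis of Theorem 2 implies $\gamma<1$. Put $A'=N^{1-\gamma'}$ and, for small $\eta>0$,

$$k_2=AN^{\eta},\qquad k_1=A'N^{-\eta},\qquad k_0=(A'^2/A)N^{-3\eta}.$$

Since $6\gamma'-5\gamma<1$, we may assume $k_0\ge A^{2/3}N^\eta$ and $k_2=o(R)$.

#### D.1 The trajectory is trapped away from steady states

Fix $T$ with $b_T\le AN^{\eta/2}$, and let $Y=S(T)$. Use the run with the appended queries at $Y$. By (4), w.h.p. each query in sweep $T$ of $S$ is within $k_2$ of $Y$.

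A parameter defined in $Y$ with $Y_ih_i(Y)\le u_{k_2}$ is then exposed and $k_2$-critical. There are $\lesssim\sqrt{Ak_2}$ of these, which is $o(k_2/\ln N)$. By Lemma 3(ii), the trajectory stays within $k_2$ of $Y$ forever. This proves the last assertion of Theorem 2.

Suppose a steady state $S^*$ were within $k_0$ of $Y$. Each parameter counted in (6) would satisfy one of

$$S_i^*\ne Y_i,\qquad |h_i(Y)|\le u_{k_0},\qquad |h_i(Y)-h_i(S^*)|>u_{k_0}.$$

By Lemmas 2 and 3(i), there are $\lesssim k_0+\sqrt{Ak_0}$ such parameters. This is polynomially smaller than $A$, contradicting (6). So w.h.p. $Y$ is farther than $k_0$ from every steady state.

Choose a deterministic $R_2\lesssim R$ such that w.h.p. the ball of radius $k_2+k_0$ about $Y$ lies within $R_2$ of $\xi$. Let $\mathcal Z$ be the set of steady states within $R_2$ of $\xi$.

#### D.2 Steady states are few and fragile

The next proof combines Maurey's sampling argument [14] with a covering of mean fields, in the spirit of [15].

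**Lemma 5.** $\mathbb E|\mathcal Z|\le\exp(A^{2/3}N^{o(1)})$.

*Proof.* Let $\Phi$ be the standard normal distribution function, and put $z_i=\mu_i/\sigma_i$. By independence of the rows,

$$\mathbb E|\mathcal Z|=\sum_X\prod_{i:X_i\ne0}\Phi(X_iz_i(X)),$$

where the sum is over admissible $X$ within $R_2$ of $\xi$.

Both $\mu_i(X)-\mu_i(\xi)$ and $\sigma_i(X)^2-\sigma_i(\xi)^2$ are sums over the coordinates where $X\ne\xi$, with terms $O(\sqrt{\ln N}/N)$. Estimate these $2N$ sums from $q$ such coordinates, sampled with replacement. By Hoeffding's inequality, some sample makes all the errors $\lesssim\rho/\sqrt q$.

The estimates depend only on $d(X,\xi)$ and the sampled pairs $(j,X_j)$. So the configurations fall into at most $(N+1)(3N)^q$ classes, within which every $z_i$ varies by at most $\delta\lesssim\rho/\sqrt q$.

In one class, let $\hat z_i$ be the values at a representative. Put

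$$c_i=\Phi(\hat z_i+\delta)+\Phi(-\hat z_i+\delta),\qquad p_i(\pm1)=\Phi(\pm\hat z_i+\delta)/c_i.$$

Then $\Phi(X_iz_i(X))\le c_ip_i(X_i)$. We have $0\le c_i-1\lesssim\rho\delta$ if $\xi_i\ne0$, and $0\le c_i-1\le\delta$ otherwise. At most $R_2$ parameters of the second kind are defined in $X$. Hence $\prod_{X_i\ne0}c_i\le\exp(N^{o(1)}R\delta)$.

Finally, $\prod_{X_i\ne0}p_i(X_i)$ sums to $1$ over all admissible $X$. It is the law obtained by drawing the defined parameters level by level. Therefore

$$\mathbb E|\mathcal Z|\le\exp\big(N^{o(1)}(q+A/\sqrt q)\big).$$

Take $q=\lceil A^{2/3}\rceil$. ∎

The next lemma compares a square-root cost with the entropy of a Hamming ball, as do isolation proofs for the binary perceptron (see [16]).

**Lemma 6.** *W.h.p. the following holds for every $S^*\in\mathcal Z$, every level $\ell$ and every $X\in\{-1,0,1\}^N$ with $r=d(X,S^*)\in[k_0/(8K),\,k_1]$. There are $\gtrsim\sqrt{A'r}$ parameters $i$ in level $\ell$ with $S^*_i\ne0$ and $S_i^*h_i(X)<0$.*

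*Proof.* Fix $S^*$, $X$ and $\ell$, and condition on $S^*$ being steady. The rows remain independent. At least $N/K-R_2$ members of $\Sigma_\ell$ have $S_i^*=\xi_i$. By Lemma 4 with $n=1$ and $f=r-1$, each has $S_i^*h_i(X)<0$ with conditional probability $\gtrsim\rho'\sqrt{r/N}$.

By Chernoff's bound, the claimed count fails with probability at most $\exp(-N^{-o(1)}\sqrt{A'r})$. The expected number of failing triples is thus at most

$$K\,\mathbb E|\mathcal Z|\sum_r(3N)^r\exp\big(-N^{-o(1)}\sqrt{A'r}\big).$$

This tends to zero by Lemma 5, because $\sqrt{A'r}\ge rN^{\eta/2}$ and $r\ge A^{2/3}N^\eta/(8K)$. ∎

#### D.3 Revealing the order in both directions

Parameters with the wrong field affect a sweep only if they have yet to be updated. We deal with this by reading the order both forwards and backwards.

**Lemma 7.** *Let $V$ have $v$ elements. For each $U\subseteq V$, let $B(U)\subseteq V$ be such that whether $i\in B(U)$ does not depend on whether $i\in U$. Let $\pi$ be a uniformly random order of $V$, and $U_s=\{\pi_1,\dots,\pi_s\}$. Call $\pi$ clean if $\pi_s\notin B(U_{s-1})$ for every $s$. Then*

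$$\mathbb P\Big(\pi\text{ is clean},\ \ \frac1v\sum_{s=1}^{v-1}|B(U_s)|\ge b\Big)\le e^{-b/2}.$$

*Proof.* Put

$$F=\sum_{s=0}^{v-1}\frac{|B(U_s)\setminus U_s|}{v-s},\qquad F'=\sum_{s=1}^{v}\frac{|B(U_s)\cap U_s|}{s}.$$

Reveal $\pi$ forwards. Each term of $F$ is the conditional probability that the next element violates cleanness. Since $e^x(1-x)\le1$, we get $\mathbb E[\mathbf 1_{\rm clean}e^F]\le1$.

By hypothesis, $\pi_s\in B(U_{s-1})$ exactly when $\pi_s\in B(U_s)$. When $\pi$ is revealed backwards, $\pi_s$ is uniform on $U_s$. So likewise $\mathbb E[\mathbf 1_{\rm clean}e^{F'}]\le1$.

Cauchy–Schwarz gives $\mathbb E[\mathbf 1_{\rm clean}e^{(F+F')/2}]\le1$. Since $F+F'\ge v^{-1}\sum_{s=1}^{v-1}|B(U_s)|$, Markov's inequality finishes the proof. ∎

#### D.4 Proof of the lifetime bound

Fix the weights and the first $T$ sweeps so that the conclusions of D.1 and Lemma 6 hold, and $|\mathcal Z|\le\exp(A^{2/3}N^{o(1)})$. The later orders remain independent and uniform.

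Suppose a later sweep starts at $S$, farther than $k_0$ from $\mathcal Z$. Fix $S^*\in\mathcal Z$. We bound the probability that the sweep ends within $k_0$ of $S^*$. By the trapping in D.1, this is possible only if $d(S,S^*)\le3k_2$.

Let $V$ be the deepest level in which $S$ and $S^*$ differ at more than $k_0/K$ parameters. Let $D\subseteq V$ be the set of these parameters. Deeper levels contain at most $k_0$ differences in total. Put

$$v=|V|,\qquad m=\min(|D|,k_1/2),\qquad \alpha=m/|D|.$$

Let $\mathcal E$ be the event that, in the order of $V$:

- the last $\lfloor\alpha v/2\rfloor$ positions contain at most $m$ elements of $D$;
- the last $\lceil\alpha v/4\rceil$ positions contain at least $m/8$.

The two counts have means at most $m/2$ and at least $m/4$. Chernoff's bounds hold for sampling without replacement [17], so $\mathbb P(\mathcal E^c)\le2e^{-cm}$.

Fix a possible endpoint $S'$ within $k_0$ of $S^*$. For $U\subseteq V$, let $X(U)$ equal $S'$ on $U$ and on higher levels, and $S$ elsewhere. Define

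$$B(U)=\{i\in V:\ S'_i\ne0,\ S_i'h_i(X(U))<0\}.$$

Since $h_i$ does not depend on coordinate $i$, Lemma 7 applies. If the sweep ends at $S'$, the order of $V$ is clean.

On $\mathcal E$, at least $\alpha v/5$ values of $s$ satisfy $m/8\le|D\setminus U_s|\le m$. For these,

$$k_0/(8K)\le m/8\le d(X(U_s),S^*)\le m+2k_0\le k_1.$$

Apply Lemma 6, and discard the at most $k_0$ parameters where $S'\ne S^*$. Since $\sqrt{A'm}\ge ck_0N^{\eta}$, this leaves $|B(U_s)|\gtrsim\sqrt{A'm}$. Considering the two possible values of $m$,

$$\frac1v\sum_{s=1}^{v-1}|B(U_s)|\ \gtrsim\ \alpha\sqrt{A'm}\ \gtrsim\ \min\Big(\sqrt{A'k_0},\ \frac{k_1}{k_2}\sqrt{A'k_1}\Big)\ \ge\ k_0N^{\eta/2}.$$

By Lemma 7, the probability that $\mathcal E$ holds and the sweep ends at $S'$ is at most $\exp(-k_0N^{\eta/3})$.

The event $\mathcal E$ does not depend on $S'$, and there are at most $(3N)^{k_0}$ possible endpoints. So the sweep ends within $k_0$ of $S^*$ with probability at most $e^{-ck_0}$. Since $k_0\ge A^{2/3}N^\eta$, a union bound over $\mathcal Z$ preserves this estimate, with a smaller $c$.

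A union bound over sweeps now shows that w.h.p. the configurations $S(t)$, for $T\le t\le T+e^{ck_0/2}$, all stay farther than $k_0$ from $\mathcal Z$. None of them is steady, and neither is any earlier one, because steady states are absorbing. As $k_0=N^{1+\gamma-2\gamma'-3\eta}$ and $\eta$ is arbitrarily small, Theorem 2 follows. ∎
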